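\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ld}{l^2_{\downarrow}}

\begin{document}

\title{\textbf{A Short Proof of the Scaling Limit\\
for Critical Geometric Random Graphs\\ on 2-dim Torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Join two points of the discrete $N\times N$ torus at distance $\rho$ with probability $c/(N\rho)$, independently for all pairs. Goriachkin and Turova showed that for the critical value of $c$ the component sizes have the same scaling limit as in the critical Erd\H{o}s--R\'enyi graph.

We give a short proof of this theorem. The graph is written as the union of a strictly subcritical graph and an independent Erd\H{o}s--R\'enyi graph. Contracting the components of the former produces exactly a graph of rank one, to which a classical theorem of Aldous applies. Its hypotheses follow from Wald's identities and one variance bound.
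\end{abstract}

\noindent
{\it MSC-class: 05C80, 60C05, 60G42.}

\section{Introduction}
\subsection{The Model and Main Result}

Let $V_N=(\mathbb{Z}/N\mathbb{Z})^2$ and $n=|V_N|=N^2$. Write $|i|_N$ for the distance from $i$ to $0$ on the cycle $\mathbb{Z}/N\mathbb{Z}$, and put
\[
\rho(u,v)=|u_1-v_1|_N+|u_2-v_2|_N,\qquad u,v\in V_N .
\]
For $c>0$, the random graph $G_N^c$ on $V_N$ contains each edge $\{u,v\}$, $u\ne v$, independently with probability
\begin{equation}\label{puv}
p(u,v)=\min\left\{\frac{c}{N\rho(u,v)},\,1\right\}.
\end{equation}
The model comes from \cite{JK}. Its phase transition occurs at $c=1/(4\log 2)$, and the phases on either side of this value are described in \cite{ANT}.

Let $\ld$ be the space of non-increasing, non-negative, square summable sequences with the $l^2$ metric. Finite sequences are completed by zeros. For a standard Brownian motion $W$ and $\lambda\in\mathbb{R}$ set
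\[
W^\lambda(s)=W(s)+\lambda s-\frac{s^2}{2},\qquad
B^\lambda(s)=W^\lambda(s)-\min_{0\le t\le s}W^\lambda(t).
\]
The excursion lengths of $B^\lambda$, listed in decreasing order, form a random element $\gamma^\lambda$ of $\ld$, see \cite{Aldous}. The purpose of this note is a short proof of the following result.

\begin{Th}[Goriachkin and Turova \cite{GT}]\label{T}
Let $c=1/(4\log 2)$, and let $\mathcal{C}_1\ge\mathcal{C}_2\ge\dots$ be the component sizes of $G_N^c$. Then, as $N\to\infty$,
\[
n^{-2/3}(\mathcal{C}_1,\mathcal{C}_2,\dots)\stackrel{d}{\rightarrow}\gamma^0
\quad\text{in }\ld .
\]
\end{Th}

The proof uses only three numerical properties of (\ref{puv}), so we carry it out for every graph that has them. Throughout, edge probabilities are symmetric and vanish on the diagonal.

\begin{Th}\label{TG}
For $n$ in an infinite set of positive integers, let $G_n$ be a random graph on $n$ vertices with independent edges, present with probabilities $p(u,v)=p_n(u,v)$. Suppose that for some constants $a\in(0,1)$ and $\lambda\in\mathbb{R}$:
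\begin{itemize}
\item[\rm(A1)] $p(u,v)\ge a/n$ for all $u\ne v$;
\item[\rm(A2)] $\max_{u,v}p(u,v)=o(n^{-1/3})$;
\item[\rm(A3)] $\sum_v p(u,v)=1+\lambda n^{-1/3}+o(n^{-1/3})$ uniformly in $u$.
\end{itemize}
Then the ordered component sizes of $G_n$ satisfy
$n^{-2/3}(\mathcal{C}_1,\mathcal{C}_2,\dots)\stackrel{d}{\rightarrow}\gamma^\lambda$ in $\ld$.
\end{Th}

\subsection{Related works and open questions}

Aldous \cite{Aldous} obtained the limit $\gamma^\lambda$ for the Erd\H{o}s--R\'enyi graph and for a class of graphs of rank one, where the probability of an edge depends on the product of two vertex weights. The difficulty in Theorem \ref{T} is that $G_N^c$ is not of rank one. The proof in \cite{GT} follows a breadth-first walk for order $n^{2/3}$ steps. The drift of this walk depends on where the explored vertices lie, and most of that paper is spent on their joint distribution. The limit theorems for general kernels in \cite{BBBSW,HS} do not cover the model, since $1/\rho$ is not square integrable in two dimensions.

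It is a well-known strategy to treat the components of a subcritical graph as weighted vertices and then apply the rank one theorem of Aldous; see, e.g., \cite{AP,BBSW,BBBSW,BN}. The work closest to ours is that of Chatterjee, Maniyar and Sen \cite{CMS}. They treat kernels of order $\rho^{-\alpha}$, $\alpha<5d/6$, on the $d$-dimensional torus and hierarchical lattice, and obtain scaling limits of the components as metric spaces. They too lower the kernel by a constant, but only so far that the graph becomes \emph{barely} subcritical. The components are then still large, and their analysis rests on bounds for the two-point function and on a universality theorem from \cite{BBSW,BBBSW}.

The simplification here is to remove a \emph{fixed fraction} of the expected degree, which (A1) permits. The remaining graph is strictly subcritical, so the size of the component of a vertex has bounded moments. Its geometry then enters only through an error of the order of the largest edge probability. No mixing estimate, two-point bound or new diffusion approximation is needed.

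The other ingredients are standard. Janson and Spencer \cite{JS} showed that when uniform edges are added to a given graph, the transition occurs at the reciprocal of its susceptibility. For the subcritical Erd\H{o}s--R\'enyi graph, sharper versions of Lemma \ref{Lsub} below are due to Janson and Luczak \cite{JL}. The tail bound and the conditioning argument in its proof are textbook ones, cf.\ \cite[Chapter 4]{Hofstad}.

Theorem \ref{TG} also applies to the $d$-dimensional model of \cite{NT}, where $n=N^d$ and $p(u,v)=cN^{\alpha-d}\rho(u,v)^{-\alpha}$ with $0\le\alpha<d$. Choose $c=c_N$ so that the expected degree is $1+\lambda n^{-1/3}$. Then $c_N$ stays bounded away from $0$ and $\infty$, so (A1) holds, while (A2) holds exactly when $\alpha<2d/3$. This is the range suggested heuristically in \cite{GT}. We make no claim for larger $\alpha$, and it would be interesting to know how far beyond the range of \cite{CMS} a strictly subcritical splitting can reach.

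\section{Proofs}
\subsection{Plan of the proof.}

We use one external result. Let $x=(x_i)$ be a finite vector of positive weights and let $q>0$. Join each pair of indices $i\ne j$ independently with probability $1-\exp(-qx_ix_j)$. Let $\mathbf{C}(x,q)\in\ld$ list the total weights of the components of this rank one graph, and put $\sigma_r=\sum_i x_i^r$.

\begin{Th}[{Aldous \cite[Proposition 4]{Aldous}}]\label{TA}
If a deterministic sequence of pairs $(x,q)$ satisfies
\begin{equation}\label{cond}
\frac{\sigma_3}{\sigma_2^3}\to1,\qquad
q-\frac1{\sigma_2}\to\lambda\in\mathbb{R},\qquad
\frac{\max_i x_i}{\sigma_2}\to0,
\end{equation}
then $\mathbf{C}(x,q)\stackrel{d}{\rightarrow}\gamma^\lambda$ in $\ld$.
\end{Th}

Our weights will be the component sizes of a subcritical graph, and the next lemma will supply (\ref{cond}). We write $Y_n=O_P(b_n)$ if $Y_n/b_n$ is tight, and $Y_n=o_P(b_n)$ if $Y_n/b_n\to0$ in probability.

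\begin{Lemma}\label{Lsub}
Let $H=H_n$ be a random graph on $n$ vertices with independent edges, present with probabilities $h(u,v)$. Let $m=m_n\in(0,1)$ converge to a limit in $(0,1)$, let $\delta=\delta_n\le1$, and suppose that
\begin{equation}\label{hyp}
\max_{u,v}h(u,v)\le\delta,\qquad
m-\delta\le\sum_v h(u,v)\le m\quad\text{for all }u .
\end{equation}
Denote the component sizes of $H$ by $K_1,K_2,\dots$, and put $S_r=n^{-1}\sum_iK_i^r$. Then $\max_iK_i=O_P(\log n)$, and
\[
S_2=\frac1{1-m}+O_P(\delta+n^{-1/2}),\qquad
S_3=\frac1{(1-m)^3}+O_P(\delta+n^{-1/2}).
\]
\end{Lemma}

Section \ref{SBasic} checks (A1)--(A3) for $G_N^c$, which reduces Theorem \ref{T} to Theorem \ref{TG}. Section \ref{SSplit} derives Theorem \ref{TG} from Lemma \ref{Lsub}, and Section \ref{SSub} proves the lemma.

\subsection{Basic properties of $G_N^c$.}\label{SBasic}

Let $c=1/(4\log2)<1$. Since $1\le\rho(u,v)\le N$ for $u\ne v$, we have
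\[
\frac cn\le p(u,v)=\frac{c}{N\rho(u,v)}\le\frac{c}{\sqrt n}.
\]
This gives (A1) with $a=c$, and (A2).

For $1\le r\le N$, the equation $i+j=r$ has $\min\{r,N-r\}+O(1)$ integer solutions with $0<i,j<N/2$. Each yields four vertices at distance $r$ from a given vertex $u$. Displacements with a coordinate equal to $0$ or $N/2$ yield $O(1)$ more. Hence
\[
\sum_vp(u,v)=\sum_{r=1}^N\frac{c}{Nr}\bigl(4\min\{r,N-r\}+O(1)\bigr)
=\frac{4c}{N}\sum_{r=1}^Nf\Bigl(\frac rN\Bigr)+O\Bigl(\frac{\log N}{N}\Bigr),
\]
where $f(y)=\min\{1,y^{-1}-1\}$. The function $f$ is monotone on $(0,1]$, takes values in $[0,1]$, and has integral $\log2$. The expected degree is therefore $1+O(N^{-1}\log N)=1+o(n^{-1/3})$, which is (A3) with $\lambda=0$.

\subsection{Proof of Theorem \ref{TG}.}\label{SSplit}

\emph{Splitting the graph.} Put $\varepsilon=1-e^{-a/n}$, and for $u\neq v$ define $h(u,v)$ by
\[
1-p(u,v)=(1-h(u,v))(1-\varepsilon),
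\qquad\text{i.e.,}\qquad
h(u,v)=\frac{p(u,v)-\varepsilon}{1-\varepsilon}.
\]
As $\varepsilon\le a/n$, condition (A1) gives $0\le h\le p$. We may thus realize $G_n$ as the union of two independent graphs: a graph $H$ with edge probabilities $h$, and an Erd\H{o}s--R\'enyi graph $R$ with edge probability $\varepsilon$.

By (A3) and $\varepsilon=a/n+O(n^{-2})$, uniformly in $u$,
\[
\sum_vh(u,v)=\frac{\sum_vp(u,v)-(n-1)\varepsilon}{1-\varepsilon}
=1-a+\lambda n^{-1/3}+o(n^{-1/3}).
\]
Let $m$ be the largest of these sums. By this display and (A2), condition (\ref{hyp}) holds with some $\delta=o(n^{-1/3})$. Since $m\to1-a\in(0,1)$, Lemma \ref{Lsub} yields
\begin{equation}\label{three}
\frac{S_3}{S_2^3}\stackrel{P}{\rightarrow}1,\qquad
\frac1{S_2}=a-\lambda n^{-1/3}+o_P(n^{-1/3}),\qquad
\max_iK_i=O_P(\log n).
\end{equation}

\emph{Contracting the components of $H$.} Condition on $H$. Its $i$-th and $j$-th components, $i\ne j$, are joined by at least one edge of $R$ with probability
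\[
1-(1-\varepsilon)^{K_iK_j}=1-\exp(-qx_ix_j),
\qquad\text{where}\quad x_i=n^{-2/3}K_i,\quad q=an^{1/3}.
\]
For different pairs $\{i,j\}$ these events involve disjoint sets of edges, so they are independent. Consequently, given $H$, the sequence $n^{-2/3}(\mathcal{C}_1,\mathcal{C}_2,\dots)$ has exactly the law of $\mathbf{C}(x,q)$. Here $\sigma_2=n^{-1/3}S_2$ and $\sigma_3=n^{-1}S_3$, so by (\ref{three})
\[
\frac{\sigma_3}{\sigma_2^3}=\frac{S_3}{S_2^3}\stackrel{P}{\rightarrow}1,\qquad
q-\frac1{\sigma_2}=n^{1/3}\Bigl(a-\frac1{S_2}\Bigr)\stackrel{P}{\rightarrow}\lambda,\qquad
\frac{\max_ix_i}{\sigma_2}=\frac{\max_iK_i}{n^{1/3}S_2}\stackrel{P}{\rightarrow}0 .
\]

\emph{Passing to the limit.} Place all the graphs on one probability space. Every subsequence has a further subsequence along which these three limits hold almost surely. Along it, Theorem \ref{TA} gives, for every bounded continuous $F:\ld\to\mathbb{R}$,
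\[
\E\bigl\{F\bigl(n^{-2/3}(\mathcal{C}_1,\mathcal{C}_2,\dots)\bigr)\bigm|H\bigr\}\to\E F(\gamma^\lambda)
\quad\text{almost surely}.
\]
Bounded convergence removes the conditioning, and the theorem follows.
\hfill$\Box$

\subsection{Proof of Lemma \ref{Lsub}.}\label{SSub}

Let $C(v)$ be the vertex set of the component of $v$ in $H$, and let $K(v)=|C(v)|$. All $O(\cdot)$ terms below are uniform in $v$ and $n$.

\subsubsection{Tail of a component.}

Fix $v$, write $K=K(v)$, and reveal $C(v)$ as follows. At the start only $v$ has been found. At step $t$ choose, by any fixed rule, a found vertex $v_t\notin\{v_1,\dots,v_{t-1}\}$. Let $U_t$ be the set of vertices not yet found, and test the pairs $\{v_t,w\}$, $w\in U_t$. The neighbours of $v_t$ in $U_t$ are now found; let $\eta_t$ be their number. The procedure ends after exactly $K$ steps. We set $\eta_t=0$ for $t>K$, so that $\sum_t\eta_t=K-1$.

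Let $\mathcal{F}_t$ be generated by the first $t$ steps, and put
\[
\mu_t=\E\{\eta_t\mid\mathcal{F}_{t-1}\},\qquad
s_t=\mathrm{Var}\{\eta_t\mid\mathcal{F}_{t-1}\}.
\]
The event $\{t\le K\}$ belongs to $\mathcal{F}_{t-1}$, and off this event $\mu_t=s_t=0$. No pair is tested twice. Hence on this event, given $\mathcal{F}_{t-1}$, the variable $\eta_t$ is a sum of independent Bernoulli variables with parameters $h(v_t,w)$, $w\in U_t$. At most $K-1$ vertices other than $v_t$ lie outside $U_t$, so (\ref{hyp}) gives
\begin{equation}\label{step}
m-\delta K\le\mu_t\le m,\qquad
0\le\mu_t-s_t=\sum_{w\in U_t}h(v_t,w)^2\le\delta
\qquad(t\le K).
\end{equation}

For $z\ge1$ and all $t$ we have $\E\{z^{\eta_t}\mid\mathcal{F}_{t-1}\}\le e^{\mu_t(z-1)}\le e^{m(z-1)}$. If $K>t$, then $\eta_1+\dots+\eta_t\ge t$. Markov's inequality with $z=1/m$ therefore gives
\begin{equation}\label{tail}
\Prob\{K>t\}\le\bigl(me^{1-m}\bigr)^t,\qquad t=1,2,\dots
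\end{equation}
The base $me^{1-m}$ is bounded away from $1$ from below, because $m$ is. Thus every moment of $K$ is $O(1)$, and a union bound over $v$ shows that $\max_iK_i=O_P(\log n)$.

\subsubsection{The first two moments.}

We use Wald's identities in martingale form. Let $M=\sum_{t=1}^n(\eta_t-\mu_t)$. This is a sum of martingale differences, so by (\ref{step}) and (\ref{tail})
\[
\E M=0,\qquad
\E M^2=\E\sum_{t\le K}s_t=m\,\E K+O(\delta\,\E K^2)=m\,\E K+O(\delta).
\]
On the other hand, $\sum_t\eta_t=K-1$ and (\ref{step}) give
\begin{equation}\label{wald}
1+M=(1-m)K+D,\qquad\text{where}\quad
0\le D=\sum_{t\le K}(m-\mu_t)\le\delta K^2 .
\end{equation}
Taking expectations in (\ref{wald}), we obtain
\begin{equation}\label{m1}
\E K=\frac1{1-m}+O(\delta).
\end{equation}
Squaring (\ref{wald}) gives $0\le(1+M)^2-(1-m)^2K^2\le3\delta K^4$. Hence
\[
(1-m)^2\,\E K^2=1+\E M^2+O(\delta)=1+\frac m{1-m}+O(\delta),
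\]
that is,
\begin{equation}\label{m2}
\E K^2=\frac1{(1-m)^3}+O(\delta).
\end{equation}

\subsubsection{Concentration.}

Let $k\in\{1,2\}$, and note that $nS_{k+1}=\sum_vK(v)^k$. Fix vertices $u,v$ and a set $A$ with $u\in A$, $v\notin A$. The event $\{C(u)=A\}$ depends only on the pairs with an endpoint in $A$. On this event $C(v)$ equals the component of $v$ in the graph $H-A$ obtained by deleting $A$. That component is independent of the event, and its size is always at most $K(v)$. Therefore
\[
\E\bigl\{K(u)^kK(v)^k\,\mathbf{1}_{C(u)=A}\bigr\}\le|A|^k\,\Prob\{C(u)=A\}\,\E K(v)^k .
\]
Summing over $A$ gives
\[
\E\bigl\{K(u)^kK(v)^k\,\mathbf{1}_{v\notin C(u)}\bigr\}\le\E K(u)^k\;\E K(v)^k .
\]
So only pairs in the same component are left in the variance, and by (\ref{tail})
\[
\mathrm{Var}(nS_{k+1})\le\sum_{u,v}\E\bigl\{K(u)^kK(v)^k\,\mathbf{1}_{v\in C(u)}\bigr\}
=\sum_u\E K(u)^{2k+1}=O(n).
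\]
By Chebyshev's inequality, $S_{k+1}=n^{-1}\sum_v\E K(v)^k+O_P(n^{-1/2})$. Together with (\ref{m1}) and (\ref{m2}) this proves Lemma \ref{Lsub}, and with it Theorems \ref{TG} and \ref{T}.
\hfill$\Box$

\end{document}
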